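\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\title{Dimension-free sample complexity of\\ nonnegative matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many i.i.d.\ observations are needed, uniformly in the ambient dimension, to learn a nonnegative dictionary of $K$ atoms with nearly optimal reconstruction error. The previous bound, due to Maurer and Pontil, is of order $K^3$. We prove that the right exponent is $3/2$: excess risk $\epsilon$ can be reached with $O(K^{3/2}\epsilon^{-4}\log^2K)$ observations, and every estimator needs $K^{3/2-o(1)}$ observations for some $\epsilon=K^{-o(1)}$. We also prove that the exponent for uniform convergence of the empirical reconstruction error is $2$, and that an empirical risk minimizer can need $K^{2-o(1)}$ observations.
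\end{abstract}

\tableofcontents

\section{Introduction}

Images, spectra and word counts are often analysed by writing each observation as an additive combination of a few nonnegative parts. This method, nonnegative matrix factorization (NMF) \cite{LS}, is a standard tool of unsupervised learning, and one would like to know how large a sample must be for the parts extracted from it to describe new data.

To state the question, let $\mathcal H$ be $\R^d$ or $\ell_2$, and let $\cN_K$ be the set of \emph{dictionaries} $T=(t_1,\dots,t_K)$ whose columns $t_k\in\mathcal H$ have nonnegative coordinates. The reconstruction error of $x\in\mathcal H$ is
\[
f_T(x)=\min_{y\in\R_+^K}\|x-Ty\|^2 .
\]
We observe independent copies $X_1,\dots,X_n$ of a random vector $X$ whose law $\mathrm P$ is unknown and supported in the unit ball. Put
\[
R(T)=\E f_T(X),\qquad R_n(T)=\frac1n\sum_{i=1}^nf_T(X_i),\qquad R^*=\inf_{T\in\cN_K}R(T).
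\]
The problem is to find $\widehat T\in\cN_K$ with small excess risk $R(\widehat T)-R^*$, from a number of observations that does not depend on the dimension.

For principal component analysis \cite{SWCK} and for $K$-means clustering \cite{BLL,FMN}, a sample size linear in $K$, up to logarithms, is sufficient. The corresponding question for NMF goes back to Maurer and Pontil \cite{MP}. They bound $\sup_T|R(T)-R_n(T)|$ by a quantity of order
\[
\frac{K^{3/2}+K\sqrt{\log(nK)}}{\sqrt n},
\]
which asks for about $K^3$ observations. The bounds of \cite{GJBKS} and \cite{LTX} ask instead for about $dK$ observations, and are void in infinite dimension. In \cite{LTX} the dependence on $K$ in the bound of \cite{MP} is described as only partially resolved. We know of no later improvement of the dimension-free bound, and of no lower bound superlinear in $K$.

We determine the exponent of $K$, both for the best estimator and for uniform convergence. The two exponents differ. The first is $3/2$ (Propositions \ref{upper} and \ref{lower}), so NMF is statistically harder than principal component analysis and $K$-means. The second is $2$ (Propositions \ref{unifupper} and \ref{uniflower}), so the optimal sample size cannot be obtained from a uniform deviation bound.

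Gaps between learnability and uniform convergence are known in stochastic convex optimization \cite{SSSS}, and Feldman \cite{Fel} builds some from error-correcting codes. In those examples the loss is designed for the purpose. Here the loss is imposed, and we make the projection onto a cone carry out the local decoding of a Reed--Muller code. Boolean constraints have been encoded in NMF before, in order to prove computational hardness \cite{Vav}. The other tools that we borrow are credited where they are used.

Throughout, $C$ and $c$ are positive numerical constants that may change from line to line. We write $v(a)$ for a coordinate of $v$, and inequalities between vectors are coordinatewise. The projection onto the closed convex cone $T\R_+^K$ is $\Pi_T$, and $\|\cdot\|_F$ is the Frobenius norm. As noted in \cite{MP}, if the columns of $T$ are unit vectors with nonnegative inner products, then
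\begin{equation}\label{acute}
\|y\|\le\|Ty\|,\qquad y\in\R_+^K.
\end{equation}
Finally, we set $\ell_K=\sqrt{\log K}\,\log\log K$, so that $e^{C\ell_K}=K^{o(1)}$.

Section \ref{sec2} defines our estimator and states the minimax bounds. Section \ref{sec3} compares it with empirical risk minimization. The proofs are collected in Section \ref{sec4}.

\section{The minimax sample complexity}\label{sec2}

The estimator runs an online algorithm on a first part of the sample. At each step this algorithm needs a piece of advice, namely a sparse substitute for the code of the current observation in a good dictionary. We try every possible sequence of advice, in the spirit of \cite{BPS}, and select one of the resulting dictionaries on the rest of the sample. The exponent $3/2$ arises because about $K$ steps are enough, and each piece of advice has about $\sqrt K$ nonzero entries.

Let $K\ge3$ and $n\ge16K^{3/2}$, and put
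\[
L=\lceil K^{1/4}\sqrt n\,\rceil,\qquad \eta=\sqrt{5K\log(K)/L},\qquad \rho=1+1/\log K .
\]
Let $\mathcal Z$ be the set of $z\in[1/(2\sqrt K),1]^K$ whose coordinates are integer powers of $2$, and let
\[
\mathcal M=\Bigl\{\nu\in\{0,1,2,\dots\}^K:\ \sum_k\nu_k\le\lceil2\sqrt K\rceil\Bigr\}.
\]
For $z\in\mathcal Z$, write $D_z=\operatorname{diag}(z)$ and
\[
\Phi_z(w)=\frac12\|w\|^2+\frac{e^2\log K}{2}\,\|D_zw\|_\rho^2,\qquad w\in\R^K .
\]
Each choice of $z\in\mathcal Z$ and $\nu_1,\dots,\nu_L\in\mathcal M$ defines dictionaries $T_1,\dots,T_L$ by induction. Row $a$ of $T_i$ is
\begin{equation}\label{update}
\arg\max_{w\in\R_+^K}\Bigl\{\eta\sum_{h<i}r_h(a)\langle D_z\nu_h,w\rangle-\Phi_z(w)\Bigr\},
\qquad\text{where } r_h=X_h-\Pi_{T_h}X_h .
\end{equation}
We call all these dictionaries \emph{candidates}. The estimator $\widehat T$ is a candidate that minimizes $\sum_{i>L}f_T(X_i)$.

\begin{prop}\label{upper}
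For any distribution on the unit ball of $\mathcal H$,
\[
\E R(\widehat T)-R^*\le C\sqrt{\log K}\,\Bigl(\frac{K^{3/2}}{n}\Bigr)^{1/4}.
\]
\end{prop}

\noindent This is proved in Section \ref{pfupper}. The next result shows that the power of $K$ cannot be lowered.

\begin{prop}\label{lower}
There are numerical constants $C$ and $K_0$ with the following property. Let $K\ge K_0$, $\dim\mathcal H\ge3K$ and $n\le K^{3/2}e^{-C\ell_K}$. For any estimator $\widetilde T$ with values in $\cN_K$, possibly randomized, there is a distribution on the nonnegative vectors of the unit ball such that
\[
\E R(\widetilde T)-R^*> e^{-C\sqrt{\log K}} .
\]
\end{prop}

\noindent The proof occupies Sections \ref{tech} and \ref{pflower}.

Let $n^*(K,\epsilon)$ be the least sample size for which some estimator has expected excess risk at most $\epsilon$ for every distribution on the unit ball of $\ell_2$. The two propositions give at once the following statement.

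\begin{cor}
For $K\ge3$ and $0<\epsilon\le1$ we have $n^*(K,\epsilon)\le CK^{3/2}\epsilon^{-4}\log^2K$. Moreover $n^*(K,\epsilon_K)=K^{3/2+o(1)}$ for some $\epsilon_K=K^{-o(1)}$. Hence $3/2$ is the infimum of the exponents $a$ for which a bound $n^*(K,\epsilon)\le AK^a\epsilon^{-b}$ holds with some constants $A$ and $b$.
\end{cor}

These results concern the exponent of $K$. We do not determine the best joint dependence on $K$ and $\epsilon$, and the lower bound uses an accuracy that tends slowly to zero. The estimator is an exhaustive search and is not meant to be computationally efficient.

\section{The empirical risk minimizer}\label{sec3}

The usual estimator is a minimizer of $R_n$. Its excess risk is at most twice the uniform deviation between $R_n$ and $R$. We bound this deviation in the wider setting of \cite{MP}, where $\mathcal H$ is any separable Hilbert space and $\mathcal A_K$ is the set of dictionaries with $K$ unit columns having nonnegative inner products. Every nonzero member of $\cN_K$ generates the same cone as a member of $\mathcal A_K$. A fourth moment can replace the boundedness of $X$.

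\begin{prop}\label{unifupper}
For all $K$ and $n$,
\[
\E\sup_{T\in\mathcal A_K}|R(T)-R_n(T)|\le CK\sqrt{\frac{\E\|X\|^4}{n}} .
\]
\end{prop}

\noindent See Section \ref{pfunifupper} for the proof. When $\|X\|\le1$, the bounded differences inequality turns this into the bound $CK/\sqrt n+\sqrt{\log(1/\delta)/(2n)}$, valid with probability at least $1-\delta$. Compared with \cite{MP}, this removes a factor $\sqrt K$ and the logarithm of $n$. The new bound is sharp up to a factor $K^{o(1)}$ for every $n$, even for nonnegative data and dictionaries.

\begin{prop}\label{uniflower}
There are numerical constants $C$ and $K_0$ such that, if $K\ge K_0$ and $\dim\mathcal H\ge3K$, some distribution on the nonnegative unit vectors has the following properties.
\begin{enumerate}
\item[(i)] For every $n$, \ $\E\sup_{T\in\cN_K}\bigl(R(T)-R_n(T)\bigr)\ge e^{-C\ell_K}\min\{1,K/\sqrt n\}$.
\item[(ii)] We have $R^*=0$. For every sample of size $n\le K^2e^{-C\ell_K}$, there is $T\in\cN_K$ with $R_n(T)=0$ and $R(T)\ge e^{-C\sqrt{\log K}}$.
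\end{enumerate}
\end{prop}

\noindent The proof is in Section \ref{pfuniflower}. Take $n=\lceil K^a\rceil$ with $3/2<a<2$. Then the excess risk of $\widehat T$ decays as a power of $K$, while an empirical risk minimizer can have excess risk $K^{-o(1)}$. Part (ii) concerns one minimizer of $R_n$. We do not claim that all of them fail.

\section{Proofs}\label{sec4}

Sections \ref{pfupper} and \ref{pfunifupper} prove the upper bounds and can be read independently. The two lower bounds share the construction of Section \ref{tech}.

\subsection{Proof of Proposition \ref{upper}}\label{pfupper}

Fix $T^*\in\cN_K$. It is enough to bound $\E R(\widehat T)-R(T^*)$, and we may assume that $T^*$ has unit columns. We begin by scaling its Gram matrix to a doubly stochastic matrix, as in \cite{MO}.

\begin{lem}\label{scaling}
There is $z\in\mathcal Z$ such that $\|T^*z\|^2\le K$ and $\sum_ky_k/z_k\le2\sqrt K\,\|T^*y\|$ for all $y\in\R_+^K$.
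\end{lem}

\begin{proof}
Let $G$ be the Gram matrix of $T^*$. By \eqref{acute}, the function $\frac12u^\top Gu-\sum_k\log u_k$ attains its minimum on $(0,\infty)^K$. At the minimum, $(Gu)_k=1/u_k$. Hence $\|T^*u\|^2=K$ and
\[
\sum_ky_k/u_k=\langle T^*y,T^*u\rangle\le\sqrt K\,\|T^*y\| .
\]
Taking $y=e_k$ gives $u_k\ge K^{-1/2}$, and $(Gu)_k\ge u_k$ gives $u_k\le1$. Round each $u_k$ down to a power of $2$. Since $T^*$ is nonnegative, this can only decrease $\|T^*u\|$.
\end{proof}

Fix this $z$ and drop it from the notation $D_z$, $\Phi_z$. Consider the norm $N(w)=(\|w\|^2+\|Dw\|_1^2)^{1/2}$ and its dual norm $N_*$, and put $\mathcal M^*=\{\nu\in\mathcal M:N_*(D\nu)\le\sqrt2\}$.

\begin{lem}\label{advice}
Let $T\in\cN_K$, $\|x\|\le1$ and $r=x-\Pi_Tx$. If $\nu$ maximizes $\langle r,T^*D\nu\rangle$ over $\mathcal M^*$, then
\[
f_T(x)-f_{T^*}(x)\le2\langle r,(T^*-T)D\nu\rangle .
\]
\end{lem}

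\begin{proof}
Write $\Pi_{T^*}x=T^*y$ with $y\ge0$, so that $\|y\|\le\|T^*y\|\le1$. Since $\Pi_T$ projects onto a cone, we have $\langle r,x\rangle=\|r\|^2=f_T(x)$ and $\langle r,TD\nu\rangle\le0$. The first relation gives
\[
f_{T^*}(x)\ge2\langle r,x-T^*y\rangle-\|r\|^2=f_T(x)-2\langle r,T^*y\rangle .
\]
So it suffices to show that $y$ lies in the convex hull of $D\mathcal M^*$.

Let $U_k=\sum_{l\le k}y_l/z_l$, let $\xi$ be uniform on $[0,1)$, and put $\nu'_k=\lfloor\xi+U_k\rfloor-\lfloor\xi+U_{k-1}\rfloor$. Then $\E D\nu'=y$ and $|z_k\nu'_k-y_k|\le z_k$. Lemma \ref{scaling} gives $\sum_k\nu'_k\le\lceil U_K\rceil\le\lceil2\sqrt K\rceil$. Finally,
\[
|\langle w,D\nu'\rangle|\le\|w\|\,\|y\|+\|Dw\|_1\le\sqrt2\,N(w),\qquad w\in\R^K,
\]
so that $\nu'\in\mathcal M^*$.
\end{proof}

The analysis of \eqref{update} is the usual one for strongly convex regularizers; see \cite{KST}. For $1<\rho\le2$, the function $\|\cdot\|_\rho^2/(2(\rho-1))$ is $1$-strongly convex for $\|\cdot\|_\rho$ \cite{BCL}. Our choice of $\rho$ gives $\|\cdot\|_1\le e\|\cdot\|_\rho$ on $\R^K$. Thus $\Phi$ is $1$-strongly convex for $N$, and $\Phi^*(\theta)=\max_{w\ge0}\{\langle\theta,w\rangle-\Phi(w)\}$ satisfies
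\begin{equation}\label{smooth}
\Phi^*(\theta+g)\le\Phi^*(\theta)+\langle\nabla\Phi^*(\theta),g\rangle+\tfrac12N_*(g)^2 .
\end{equation}
The maximizer $\nabla\Phi^*(\theta)$ is Lipschitz in $\theta$ and vanishes at $0$. This is true for every $z\in\mathcal Z$, so the columns of all candidates belong to $\mathcal H$.

Choose $\nu_1,\nu_2,\dots$ successively by Lemma \ref{advice}, with $T=T_i$ and $x=X_i$. Fix a row $a$. Let $w_i$ and $w^*$ be the corresponding rows of $T_i$ and $T^*$, and let $g_i=r_i(a)D\nu_i$. Iterating \eqref{smooth} from $\Phi^*(0)=0$, we get
\[
\eta\sum_i\langle g_i,w^*\rangle-\Phi(w^*)\le\Phi^*\Bigl(\eta\sum_ig_i\Bigr)\le\eta\sum_i\langle g_i,w_i\rangle+\eta^2\sum_ir_i(a)^2 .
\]
As $w^*\ge0$, we have $\|Dw^*\|_\rho\le\|Dw^*\|_1=(T^*z)(a)$. By Lemma \ref{scaling}, the sum of $\Phi(w^*)$ over all rows is therefore at most $K/2+e^2K\log(K)/2\le5K\log K$. Summing over the rows and using $\|r_i\|\le1$ gives
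\[
\sum_{i=1}^L\bigl(f_{T_i}(X_i)-f_{T^*}(X_i)\bigr)\le2\Bigl(\frac{5K\log K}{\eta}+\eta L\Bigr)=4\sqrt{5LK\log K}.
\]
Since $T_i$ depends only on $X_1,\dots,X_{i-1}$, the best candidate has expected risk at most $R(T^*)+9\sqrt{K\log(K)/L}$.

Our assumptions give $K\le L\le n/2$. The number of candidates is at most $M=LK^K(K+1)^{\lceil2\sqrt K\rceil L}$, so $\log(2M)\le C\sqrt K\,L\log K$. Conditionally on $X_1,\dots,X_L$, Hoeffding's maximal inequality shows that the selection step adds at most $2\sqrt{\log(2M)/n}$ to the expected risk. Altogether,
\[
\E R(\widehat T)-R(T^*)\le C\sqrt{\frac{K\log K}{L}}+C\sqrt{\frac{\sqrt K\,L\log K}{n}},
\]
and the definition of $L$ gives the result. \qed

\subsection{A technical construction}\label{tech}

Let $m\ge2$, $p=2^m$ and $q=p^m$. Let $\F$ be the field with $p$ elements and $\Omega=\F^m$, so that $|\Omega|=q$. Bits are added modulo $2$. We recall the local decoding property of Reed--Muller codes; see \cite{Yek}.

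\begin{lem}\label{code}
There is $I\subset\Omega$ with $|I|\ge q(2m)^{-m}$ such that every function $I\to\F_2$ has an extension $\phi:\Omega\to\F_2$ satisfying
\begin{equation}\label{lines}
\sum_{\lambda\in\F\setminus\{0\}}\phi\bigl(l+\lambda(z-l)\bigr)=\phi(l),\qquad l,z\in\Omega .
\end{equation}
\end{lem}

\begin{proof}
Take $I=H^m$, where $H\subset\F$ has $1+\lfloor(p-2)/m\rfloor\ge p/(2m)$ elements. Interpolate the given function by a polynomial over $\F$ of degree less than $|H|$ in each variable. Its total degree is at most $p-2$. Since $\sum_{\lambda\in\F}\lambda^i=0$ for $0\le i\le p-2$, this polynomial satisfies \eqref{lines}. Compose it with an $\F_2$-linear map $\F\to\F_2$ that sends $1$ to $1$.
\end{proof}

\noindent We fix one such extension for each function on $I$, and call it a \emph{codeword}. Constant functions also satisfy \eqref{lines}, because $p-1$ is odd.

\paragraph{The network.} Let $Z=\F^M$ with $M\in\{m,2m\}$, and call its elements \emph{cells}. Let $\zeta$ generate the multiplicative group of $\F$. The network has \emph{wires}, arranged in layers with one wire per cell, and \emph{gates}. A gate reads one or two wires and writes the sum of their bits on another wire. There are $p-1$ input layers, and the first of them is the initial current layer. For $i=2,\dots,p-1$ we perform the two operations below, and each new layer becomes the current one.
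\begin{itemize}
\item For $h=1,\dots,M$, create a new layer. For each $z\in Z$ and $\tau\in\F$, add a gate that copies wire $z$ of the current layer to the wire of the new layer obtained by replacing $z_h$ with $\tau+\zeta(z_h-\tau)$.
\item Create a new layer. For each $z\in Z$, add a gate that reads wire $z$ of the current layer and wire $z$ of input layer $i$, and writes on wire $z$ of the new layer.
\end{itemize}
The last layer is the output layer. There are at most $p^C$ layers, at most $p^C|Z|$ gates, and no more wires than gates. Each wire meets at most $2p$ gates.

Let $S\subset Z$ be an affine subspace and let $o\in S$. The \emph{circuit} $(S,o)$ starts from the input wires with cells in $S$ and follows the gates with $\tau=o_h$, together with the addition gates. The wires and gates so reached are called \emph{active}. A run through $h=1,\dots,M$ performs the map $z\mapsto o+\zeta(z-o)$, which preserves $S$. Hence the active cells of each layer form a set
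\begin{equation}\label{activeset}
o+V(S-o),
\end{equation}
where $V$ is an invertible diagonal matrix depending only on the layer. Each active wire is written by exactly one active gate unless it is an input, and is read by exactly one unless it is an output. So the circuit is a forest.

Bits $\beta_\omega$ placed on the active inputs determine a bit $\beta_\omega$ on every active wire $\omega$. If each active input with cell $z$ carries $\psi(z)$, then the output with cell $z\in S$ carries
\begin{equation}\label{output}
\sum_{\lambda\ne0}\psi\bigl(o+\lambda(z-o)\bigr).
\end{equation}

\paragraph{The vectors.} We use one coordinate for each gate $g$, and two coordinates $(\omega,0)$, $(\omega,1)$ for each wire $\omega$. A \emph{state} $k$ of the gate $g$, written $k\in g$, is an assignment of bits $\alpha_\omega$ to the wires that $g$ reads. If $g$ writes on $\omega'$, we put
\[
b_k=e_g+\sum_{\omega\text{ read by }g}e_{\omega,1+\alpha_\omega}+e_{\omega',\,\sum_\omega\alpha_\omega}.
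\]
Given a circuit and a bit $\sigma$, put
\[
w(S,o,\sigma)=\sum_ge_g+\sum_{\omega\text{ not an output}}(e_{\omega,0}+e_{\omega,1})+\sum_{\omega\text{ output}}e_{\omega,\sigma}.
\]
Here and in the next lemma, all sums run over active gates and wires.

\begin{lem}\label{circuit}
Place bits $\beta_\omega$ on the active inputs, and write $w=w(S,o,\sigma)$.
\begin{enumerate}
\item[(i)] If all active outputs carry $\sigma$, then $w=\sum_{\omega\text{ input}}e_{\omega,\beta_\omega}+\sum_gb_{k(g)}$, where $k(g)$ is the state of $g$ given by the bits $\beta_\omega$.
\item[(ii)] Let $u_\omega,y_k\ge0$, and let $v$ be a vector such that $\sum_{\omega\text{ input}}u_\omega e_{\omega,\beta_\omega}+\sum_g\sum_{k\in g}y_kb_k\le v$ on the wire coordinates. Then the number of active outputs that do not carry $\sigma$ is at most
\[
\sum_{\omega\text{ input}}(1-u_\omega)_++\sum_g\Bigl(1-\sum_{k\in g}y_k\Bigr)_++\sum_\omega\bigl|(v-w)(\omega,\beta_\omega)\bigr| .
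\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the definitions. For (ii), if $\omega$ is not an input, let $u_\omega$ be the total weight $y_k$ of the states of active gates that write $\beta_\omega$ on $\omega$. Put $\xi_\omega=(1-u_\omega)_+$ and $\Delta_\omega=|(v-w)(\omega,\beta_\omega)|$.

A state that reads the wrong bit on $\omega$ uses the coordinate $(\omega,\beta_\omega)$. So the total weight of such states is at most $v(\omega,\beta_\omega)-u_\omega\le\xi_\omega+\Delta_\omega$. A state that reads only correct bits writes the correct bit. Therefore, if $g$ writes on $\omega'$,
\[
\xi_{\omega'}\le\Bigl(1-\sum_{k\in g}y_k\Bigr)_++\sum_{\omega\text{ read by }g}(\xi_\omega+\Delta_\omega).
\]
For an output with $\beta_\omega\ne\sigma$ we have $w(\omega,\beta_\omega)=0$, so $u_\omega\le\Delta_\omega$ and $1\le\xi_\omega+\Delta_\omega$. Adding these inequalities over the forest proves the claim.
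\end{proof}

\subsection{Proof of Proposition \ref{lower}}\label{pflower}

Our distributions charge two kinds of points. \emph{Anchors} determine a good dictionary up to about $\sqrt K$ binary choices per column. \emph{Tests} check these choices through the circuits, and each test reveals only one hidden bit.

\paragraph{Anchors and tests.} Identify $\Omega$, as an $\F$-vector space, with the field of order $q$. Use the network on $Z=\Omega^2$, and write cells as $z=(z',z'')$. A \emph{line} is the graph of one of the $q^2$ affine functions $j(z')=j_1+j_2z'$. Each line has $q$ cells, and each cell is on $q$ lines.

To each input wire $\omega$ we attach an extra gate $g$, called a \emph{source}, which is active when $\omega$ is. It has two states $k=(\omega,\beta)$, $\beta\in\F_2$. For these we put $b_k=e_g+e_{\omega,\beta}$, and we denote by $z_k$ the cell of $\omega$. We also add a coordinate $k$ for every state $k$, and three coordinates $j$, $(j,0)$, $(j,1)$ for every line $j$. Put $s_j=e_j+e_{j,0}+e_{j,1}$.

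Given $\mu\in(0,1]$, the anchors are
\[
a_k=\begin{cases}
\mu e_k+b_k&\text{if $k$ is a state of a gate of the network},\\
\mu e_k+b_k+q^{-1/2}\sum_{j\ni z_k}s_j&\text{if $k$ is a state of a source},\\
e_{j,c}+e_j&\text{if $k$ is a pair $(j,c)$, with $c\in\F_2$}.
\end{cases}
\]
Take the largest $m$ for which there are at most $K$ of them, and add anchors $a_k=e_k$ on new coordinates until there are exactly $K$. Then $q^2\le K\le p^Cq^2$, so $m$ is of order $\sqrt{\log K}$. At most $3K$ coordinates are used. Each index $k$ of an anchor is also a coordinate, and $\mu_k:=a_k(k)\in\{\mu,1\}$. These coordinates play the part of the separability condition of \cite{DS}.

For a line $j$, a point $l\in I$ and bits $c,\sigma$, consider the circuit $(j,o)$ with $o=(l,j(l))$. The corresponding test is
\[
x_{j,c,l,\sigma}=q^{-1/2}\Bigl(w(j,o,\sigma)+\sum_{g\text{ active source}}e_g\Bigr)+(p-1)e_{j,c}+\frac{p-1}{q}\sum_{j'}s_{j'},
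\]
where $j'$ runs over the lines whose slope differs from that of $j$. All anchors and tests have squared norm at most $\Lambda=p^{C}$.

\begin{lem}\label{planted}
For any family of codewords $(\phi_j)$ indexed by the lines, there is $T\in\cN_K$ such that $f_T(a_k)=0$ for all $k$, and $f_T(x_{j,c,l,\sigma})\le p^C\mu^2$ whenever $\sigma=\phi_j(l)+c$.
\end{lem}

\begin{proof}
For a source state $k=(\omega,\beta)$ take
\[
t_k=\mu e_k+b_k+q^{-1/2}\sum_{j\ni z_k}e_{j,\,\beta+\phi_j(z_k')},
\]
and otherwise take $t_k=a_k$. Since $e_{j,c}+a_{(j,1+c)}=s_j$, all anchors lie in the cone of $T$.

Given a test with $\sigma=\phi_j(l)+c$, place the bit $\phi_j(z')+c$ on each active input with cell $z$. By \eqref{lines} and \eqref{output}, all active outputs carry $\sigma$. Give coefficient $q^{-1/2}$ to the resulting state of each active gate and source. By Lemma \ref{circuit}(i), this reproduces the test on the gate and wire coordinates. The $(p-1)q$ active sources contribute $(p-1)e_{j,c}$ on the coordinates of $j$. A line $j'$ of another slope meets $j$ in one cell, so it receives $p-1$ contributions of the form $q^{-1}e_{j',c'}$. We complete each of them to $q^{-1}s_{j'}$ with the column $a_{(j',1+c')}$. The only error is on the coordinates of the states, where it has at most $p^Cq$ entries, each of size $\mu q^{-1/2}$.
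\end{proof}

The main point is that a dictionary which fits the anchors cannot fit the tests for both values of $\sigma$. Put
\[
A(T)=\frac1K\sum_kf_T(a_k),\qquad B(T)=\E f_T(x_{j,c,l,\sigma}),
\]
where $j$, $c$, $l$ and $\sigma$ are independent and uniform.

\begin{lem}\label{rigid}
There are numerical constants $C_0,C_1\ge1$ such that, if $1/q\le\theta\le(\mu/p)^{C_1}$, then every $T\in\cN_K$ with $A(T)\le\theta$ satisfies $B(T)\ge p^{-C_0}$.
\end{lem}

\begin{proof}
We write $\kappa$ for a quantity of the form $(p/\mu)^C\theta^{1/C}$, which may change from line to line. Only finitely many such quantities occur, and all are at most $1/4$ when $C_1$ is large enough. Let $t_i$ be the columns of $T$, and write $v_k=\Pi_Ta_k=\sum_iY_{ik}t_i$ with $Y_{ik}\ge0$.

\medskip\noindent
\textbf{Step 1.} We match most anchors with distinct columns. Put
\[
M_{kl}=v_l(k)/\mu_k,\qquad\pi_{ki}=Y_{ik}t_i(k)/\mu_k,\qquad\pi_k=\max_i\pi_{ki}.
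\]
Then $M_{kk}=\sum_i\pi_{ki}$, and nonnegativity gives $M_{kl}M_{lk}\ge\sum_i\pi_{ki}\pi_{li}$.

We have $M=\mathrm{Id}+N+E$ with $\|E\|_F^2\le\theta K/\mu^2$. Here $N_{kl}=q^{-1/2}$ if $l$ is a source state and $k=(j,c)$ with $j\ni z_l$, and $N_{kl}=0$ otherwise. Thus $\|N\|_F^2\le2K$ and $N_{kl}N_{lk}=0$, so that
\begin{equation}\label{offdiag}
\sum_i\sum_{k\ne l}\pi_{ki}\pi_{li}\le2\|N\|_F\|E\|_F+\|E\|_F^2\le\kappa K .
\end{equation}
Since $T$ has only $K$ columns, the Cauchy--Schwarz inequality gives
\[
\sum_i\Bigl(\sum_k\pi_{ki}\Bigr)^2\ge\frac{(\operatorname{Tr}M)^2}{K}\ge(1-\kappa)K .
\]
Subtracting \eqref{offdiag}, we get $\sum_kM_{kk}\pi_k\ge\sum_{k,i}\pi_{ki}^2\ge(1-\kappa)K$. Hence
\[
\sum_k(M_{kk}-\pi_k)^2\le\sum_kM_{kk}(M_{kk}-\pi_k)\le\kappa K,
\]
and so $\sum_k(1-\pi_k)^2\le\kappa K$.

By Markov's inequality, all but $\kappa K$ indices satisfy $\pi_k\ge1/2$ and $\|v_k-a_k\|\le\kappa$. Choose for each of them a column $i$ with $\pi_{ki}=\pi_k$. By \eqref{offdiag}, at most $\kappa K$ of them share their column with another. We discard these, and relabel and rescale the columns. We obtain a set $\cK$ of at least $(1-\kappa)K$ indices such that
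\[
Y_{kk}=1,\qquad t_k(k)\ge\mu/2,\qquad\|v_k-a_k\|\le\kappa,\qquad k\in\cK .
\]
For $k\in\cK$ let $\bar t_k=\min(t_k,a_k)$, coordinatewise. Since $t_k\le v_k$, we have $\|t_k-\bar t_k\|\le\kappa$.

\medskip\noindent
\textbf{Step 2.} We show that the rest of $T$ has little effect. For $v=Ty$ with $y\ge0$, put $\bar v=\sum_{k\in\cK}y_k\bar t_k$. Then $0\le\bar v\le v$. As $v(k)\ge\mu y_k/2$ for $k\in\cK$,
\begin{equation}\label{coef}
\sum_{k\in\cK}y_k^2\le4\|v\|^2/\mu^2 .
\end{equation}
Call a random vector $r$ \emph{diffuse} if $r=r_0+r_1$, where $\E\langle h,r_0\rangle^2\le p^C\|h\|^2/K$ for all $h$, and $\|r_1\|^2\le p^C/q$ almost surely. We claim that, if $r$ is diffuse and $\|v\|\le p^C$, then
\begin{equation}\label{junk}
\E|\langle r,v-\bar v\rangle|\le\kappa,
\end{equation}
however $y$ depends on $r$.

Let $W$ be the matrix with columns $t_k-\bar t_k$, $k\in\cK$, and let $Q$ be the orthogonal projection onto the span of the columns $t_i$, $i\notin\cK$. Then $\|W\|_F^2\le\kappa K$ and $\|Q\|_F^2\le\kappa K$. Both $v-\bar v$ and $\sum_{i\notin\cK}y_it_i$ lie between $0$ and $v$. With \eqref{coef} this gives
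\[
|\langle r,v-\bar v\rangle|\le\bigl(\|r_1\|+2\mu^{-1}\|W^\top r_0\|+\|Qr_0\|\bigr)\|v\| .
\]
Taking expectations and using $1/q\le\theta$ proves \eqref{junk}. The same proof works after removing $\kappa K$ further indices from $\cK$.

Here is the basic example. Let $S\subset\Omega^2$ be the graph of a random function with uniform and pairwise independent values. Its indicator satisfies $\|\E\mathbf 1_S\|=1$ and $\operatorname{Var}\langle h,\mathbf 1_S\rangle\le\|h\|^2/q$. Since $K\le p^Cq^2$, the vector $q^{-1/2}\mathbf 1_S$ is diffuse. Mixtures of diffuse vectors, and sums of $p^C$ of them, are diffuse too.

\medskip\noindent
\textbf{Step 3.} We find a set $\cK'\subset\cK$ of at least $(1-\kappa)K$ indices with two properties. The first is
\begin{equation}\label{pattern}
t_k\ge(1-\kappa)b_k\qquad\text{for every state }k\in\cK'.
\end{equation}
For a source state $k$ and a line $j\ni z_k$, put $\chi_k(j,c)=\min\{1,\sqrt q\,t_k(j,c)\}$ if $k\in\cK'$, and $\chi_k(j,c)=1$ otherwise. Let $\delta_{kj}=(1-\chi_k(j,0)-\chi_k(j,1))_+$. The second property is that
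\begin{equation}\label{budget}
\text{the average of $\delta_{kj}$ over all such $(k,j)$ is at most $\kappa$.}
\end{equation}

First, a uniformly chosen anchor is diffuse. Indeed, apart from the terms $q^{-1/2}\sum_js_j$, each anchor has at most five nonzero entries, and each coordinate occurs in at most $Cp$ anchors. As for those terms, the lines through a uniform cell form the graph of a uniform affine function from slopes to intercepts, so the example of Step 2 applies. Next, for every $k$,
\begin{equation}\label{gram}
\sum_l\langle a_k,a_l\rangle^2\le p^C .
\end{equation}
In fact there are at most $Cp$ inner products of order one. There are at most $Cpq$ equal to $2q^{-1/2}$, between a source state and a pair. There are at most $Cpq^2$ bounded by $3/q$, between source states in different cells. The others vanish.

For $k\in\cK$, write $\bar v_k=\bar t_k+\rho_k+\rho'_k$. Here $\rho_k$ gathers the terms $Y_{lk}\bar t_l$ with $N_{lk}\ne0$, and $\rho'_k$ gathers the other terms with $l\ne k$. For the latter terms $a_k(l)=0$, so $\mu Y_{lk}/2\le(v_k-a_k)(l)$. Their coefficients therefore have Euclidean norm at most $\kappa$, and \eqref{gram} gives $\langle a_k,\rho'_k\rangle\le\kappa$. Now
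\begin{equation}\label{decomp}
a_k=\bar t_k+\rho_k+u_k,\qquad\text{where } u_k=(a_k-v_k)+(v_k-\bar v_k)+\rho'_k .
\end{equation}
By \eqref{junk}, $\sum_{k\in\cK}\langle a_k,|u_k|\rangle\le\kappa K$. By Markov's inequality, we can choose $\cK'$ so that $\langle a_k,|u_k|\rangle\le\kappa$ for all $k\in\cK'$.

The vector $\rho_k$ is supported on the coordinates of the lines, and it vanishes unless $k$ is a source state. So \eqref{decomp} gives \eqref{pattern}. It also gives $\bar t_{(j,c)}(j)\ge1-\kappa$ for $(j,c)\in\cK'$.

Consider the linear form $\psi_j(v)=v(j,0)+v(j,1)-v(j)$. We have just seen that $\psi_j(\bar t_{(j,c)})\le\kappa$ for $(j,c)\in\cK'$, and $\psi_j$ vanishes on $\bar t_{(j',c)}$ for $j'\ne j$. Let $k\in\cK'$ be a source state, and let $j\ni z_k$ be such that $(j,0),(j,1)\in\cK'$. Applying $\psi_j$ to \eqref{decomp} yields
\[
q^{-1/2}\le t_k(j,0)+t_k(j,1)+\kappa\bigl(Y_{(j,0),k}+Y_{(j,1),k}\bigr)+\langle s_j,|u_k|\rangle .
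\]
Sum over these $j$, and use the Cauchy--Schwarz inequality and \eqref{coef}:
\[
\frac1q\sum_j\delta_{kj}\le\kappa\Bigl(2\sum_{l\in\cK}Y_{lk}^2\Bigr)^{1/2}+\langle a_k,|u_k|\rangle\le\kappa .
\]
The remaining $(k,j)$ form a fraction at most $\kappa$ of all of them, because the incidence between cells and lines is regular and $K\le p^Cq^2$. This proves \eqref{budget}.

\medskip\noindent
\textbf{Step 4.} Let $x=x_{j,c,l,\sigma}$ be a uniform test, and let $v=\Pi_Tx=Ty$ and $\Delta=\|x-v\|$. From now on $\bar v$ is defined with $\cK'$. For a state $k$ of an active gate or source, put $\hat y_k=(1-\kappa)\sqrt q\,y_k$ if $k\in\cK'$, with $\kappa$ as in \eqref{pattern}, and $\hat y_k=0$ otherwise. Then $\sum_k\hat y_kb_k\le\sqrt q\,v$.

For an active gate or source $g$, put $D_g=(1-\sum_{k\in g}\hat y_k)_+$. We have $\bar v(g)\le\sum_{k\in g,\,k\in\cK'}y_k$ and $x(g)=q^{-1/2}$, so
\[
D_g\le\kappa+\sqrt q\,|(x-v)(g)|+\sqrt q\,(v-\bar v)(g).
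\]
Let $r=q^{-1/2}\sum e_g$, the sum being over the active sources and all gates that read an active wire. By \eqref{activeset}, with $V=V'\oplus V''$, the active cells of a layer are
\[
\bigl\{\bigl(l+V'z',\ j(l)+V''(j_2z')\bigr):z'\in\Omega\bigr\}.
\]
Given $l$, the pair $(j(l),j_2)$ is uniform. So this set is the graph of a function with uniform and pairwise independent values. Hence $r$ is a sum of at most $p^C$ diffuse vectors, and \eqref{junk} gives
\begin{equation}\label{mass}
\frac1q\,\E\sum_gD_g\le p^C\,\E\Delta+\kappa .
\end{equation}

We now read input bits off the dictionary. For an active input $\omega$, let $\beta_\omega$ minimize $\beta\mapsto\chi_{(\omega,\beta)}(j,1+c)$, with ties broken in favour of $0$. Let $\chi^-_\omega\le\chi^+_\omega$ be the two values of this function. The bits $\beta_\omega$ depend only on $j$ and $c$. Put
\[
\xi_\omega=(1-\hat y_{(\omega,\beta_\omega)})_+,\qquad\Gamma_\omega=\sum_\beta\hat y_{(\omega,\beta)}\,\chi_{(\omega,\beta)}(j,1+c).
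\]
Since $x(j,1+c)=0$ and $T$ is nonnegative, $\sum_\omega\Gamma_\omega\le q\,v(j,1+c)\le q\Delta$.

Let $g$ be the source of $\omega$. Its state $(\omega,\beta_\omega)$ has weight at least $1-\xi_\omega$, and its other state has weight at least $\xi_\omega-D_g$. Therefore
\[
\Gamma_\omega+D_g\ge(1-\xi_\omega)\chi^-_\omega+\xi_\omega\chi^+_\omega\ge\max\{\chi^-_\omega,\ \xi_\omega+\chi^+_\omega-1\},
\]
which gives
\[
\xi_\omega\le2(\Gamma_\omega+D_g)+1-\chi^-_\omega-\chi^+_\omega .
\]
The average of $1-\chi^-_\omega-\chi^+_\omega$ over $c$ is at most $\frac12\sum_\beta\delta_{(\omega,\beta),j}$. By \eqref{budget} and \eqref{mass},
\[
\frac1q\,\E\sum_\omega\xi_\omega\le p^C\,\E\Delta+\kappa .
\]

Apply Lemma \ref{circuit}(ii) to the vector $\sqrt q\,v$, with the weights $\hat y_k$ and $u_\omega=\hat y_{(\omega,\beta_\omega)}$. The last sum in that lemma is at most $p^Cq\Delta$, by the Cauchy--Schwarz inequality. The output bits do not depend on $\sigma$, so the expected number of them that differ from $\sigma$ is $q/2$. We conclude that $1/2\le p^C\,\E\Delta+\kappa$. As $\kappa\le1/4$, this gives $B(T)=\E\Delta^2\ge p^{-C_0}$.
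\end{proof}

We can now finish the proof of Proposition \ref{lower}. Let $\gamma=p^{-C_0}$. Choose $\mu=p^{-C}$ so that the bound of Lemma \ref{planted} is at most $\gamma/4$, and let $\theta=(\mu/p)^{C_1}$. For large $K$ we have $\theta\ge p^{-m}=1/q$.

For a family $\phi=(\phi_j)$ of codewords, define $\mathrm P_\phi$ as follows. With probability $1-\theta$ draw a uniform anchor. With probability $\theta$ draw $j$, $c$, $l$ uniformly and return $x_{j,c,l,\phi_j(l)+c}$. By Lemma \ref{planted}, $R^*\le\theta\gamma/4$ under each $\mathrm P_\phi$.

Draw the $q^2|I|$ bits $\phi_j(l)$, $l\in I$, independently and uniformly. We may reveal to the estimator the indices of the tests it observes. These determine at most $n$ of the bits, and the others remain uniform. So the conditional expectation of $R(\widetilde T)$, given the observations and the randomness of the estimator, is at least
\[
(1-\theta)A(\widetilde T)+\theta\Bigl(B(\widetilde T)-\frac{\Lambda n}{q^2|I|}\Bigr)_+ .
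\]
Suppose that $n\le\gamma q^2|I|/(2\Lambda)$. If $A(\widetilde T)>\theta$, the first term is at least $\theta\gamma/2$. Otherwise the second term is at least $\theta\gamma/2$, by Lemma \ref{rigid}. Hence the expected excess risk is at least $\theta\gamma/4$ for some $\phi$.

Dividing all points by $\sqrt\Lambda$ puts them in the unit ball and divides all risks by $\Lambda$. It remains to note that $\theta\gamma/(4\Lambda)\ge p^{-C}>e^{-C\sqrt{\log K}}$ and
\[
\frac{\gamma q^2|I|}{2\Lambda}\ge q^3p^{-C}(2m)^{-m}\ge K^{3/2}e^{-C\ell_K}. \tag*{\qed}
\]

\subsection{Proof of Proposition \ref{unifupper}}\label{pfunifupper}

We may assume that $\dim\mathcal H\ge K$. Following \cite{MP}, we write $T=UB$, where $U:\R^K\to\mathcal H$ is an isometry, and discretize only the factor $B$. It belongs to the set $\mathcal B$ of $K\times K$ matrices with unit columns and nonnegative inner products. We have
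\[
f_T(x)=\|x\|^2-\varphi_B(U^*x),\qquad\text{where }\varphi_B(v)=\|\Pi_Bv\|^2,\quad\nabla\varphi_B=2\Pi_B .
\]

\begin{lem}\label{net}
Let $0<\eta\le1$. If $B,B'\in\mathcal B$ and $\|B-B'\|\le\eta$ in operator norm, then $\varphi_B-\varphi_{B'}$ is $\sqrt{8\eta}$-Lipschitz on the unit ball. Moreover $\mathcal B$ contains an $\eta$-net for the operator norm with at most $(40/\eta)^{K^2}$ elements.
\end{lem}

\begin{proof}
Let $\|v\|\le1$, $\pi=\Pi_Bv$ and $\pi'=\Pi_{B'}v=B'y'$, where $y'\ge0$ and $\|y'\|\le1$ by \eqref{acute}. Since $\langle v-\pi,By'-\pi\rangle\le0$, we get $\langle v-\pi,\pi'-\pi\rangle\le\eta$. Adding the symmetric inequality gives $\|\pi-\pi'\|^2\le2\eta$, which proves the first claim.

A standard Gaussian $K\times K$ matrix has expected operator norm at most $2\sqrt K$. So the operator ball of radius $4\sqrt K$ has Gaussian measure at least $1/2$, and hence volume at least $\frac12(2\pi)^{K^2/2}$. The open operator balls of radius $\eta/2$ around an $\eta$-separated subset of $\mathcal B$ are disjoint. They lie in the Frobenius ball of radius $\frac32\sqrt K$, whose volume is at most $(9\pi e/(2K))^{K^2/2}$. Comparing volumes bounds their number by $2(12\sqrt e/\eta)^{K^2}$.
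\end{proof}

We use the vector contraction inequality of Maurer \cite{Mau}. Let $\varepsilon_i$ and $\varepsilon_{ik}$ be independent random signs. If real functions $\psi_i$ and $\R^K$-valued functions $h_i$ on a countable set satisfy $|\psi_i(s)-\psi_i(s')|\le\|h_i(s)-h_i(s')\|$, then
\[
\E\sup_s\sum_i\varepsilon_i\psi_i(s)\le\sqrt2\,\E\sup_s\sum_{i,k}\varepsilon_{ik}h_i(s)_k .
\]
Condition on the sample, and put $w_i=\|X_i\|^2$, $\theta_i=X_i/\|X_i\|$ (with $\theta_i=0$ if $X_i=0$) and $W^2=\sum_iw_i^2$. Let $\Psi$ be a finite family of $\lambda$-Lipschitz functions on the unit ball of $\R^K$ that vanish at $0$. Then
\begin{equation}\label{link}
\E_\varepsilon\max_{\psi\in\Psi}\sup_U\Bigl|\sum_i\varepsilon_iw_i\psi(U^*\theta_i)\Bigr|\le\lambda W\Bigl(\sqrt2K+\sqrt{2\log(2|\Psi|)}\Bigr).
\end{equation}
Indeed, for each $\psi\in\pm\Psi$, consider the supremum over $U$ without absolute value. By contraction, its expectation is at most $\sqrt2\lambda\sum_k\E\|\sum_i\varepsilon_{ik}w_i\theta_i\|\le\sqrt2\lambda KW$. By bounded differences, it is sub-Gaussian around its mean with variance proxy $\lambda^2W^2$.

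Let $B_j$ be the point nearest to $B$ in the net of Lemma \ref{net} with $\eta=4^{-j}$. Then
\[
\varphi_B=\varphi_{B_0}+\sum_{j\ge1}(\varphi_{B_j}-\varphi_{B_{j-1}})
\]
uniformly on the unit ball. The term of index $j\ge0$ is $7\cdot2^{-j}$-Lipschitz and ranges over at most $(40\cdot4^j)^{2K^2}$ functions. Summing \eqref{link} over $j$ and using homogeneity, we get
\[
\E_\varepsilon\sup_{U,B}\Bigl|\sum_i\varepsilon_i\varphi_B(U^*X_i)\Bigr|\le CKW .
\]
The result follows by symmetrization, since $\E W\le\sqrt{n\E\|X\|^4}$ and the term $\|x\|^2$ contributes at most $\sqrt{\E\|X\|^4/n}$. \qed

\subsection{Proof of Proposition \ref{uniflower}}\label{pfuniflower}

Use the network on $Z=\Omega$, without sources, for the largest $m$ such that it has at most $K/2$ states. Then $q\le K\le p^Cq$. Add coordinates $j=1,\dots,J$, where $J=\lceil K/2\rceil$. At most $3K$ coordinates are used.

Given codewords $\phi_1,\dots,\phi_J$, let $T_\phi$ have as columns all the vectors $b_k$ and the vectors
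\[
h_j=\sqrt q\,e_j+\sum_{\omega\text{ input}}e_{\omega,\phi_j(z_\omega)},\qquad j\le J,
\]
where $z_\omega$ is the cell of $\omega$. We add zero columns if necessary. For $j\le J$ and $l\in I$, put
\[
x_{j,l}=\sqrt q\,e_j+w(\Omega,l,0),
\]
so that $\|x_{j,l}\|^2\le p^Cq$.

With input bits $\phi_j(z_\omega)$, all $q$ outputs of the circuit $(\Omega,l)$ carry $\phi_j(l)$. If $\phi_j(l)=0$, Lemma \ref{circuit}(i) shows that $f_{T_\phi}(x_{j,l})=0$.

Suppose that $\phi_j(l)=1$. Let $v=T_\phi y$ with $y\ge0$, and let $u$ be the coefficient of $h_j$. Then $|1-u|\le q^{-1/2}\|v-x_{j,l}\|$, and $\sum_{k\in g}y_k=v(g)$ for each gate $g$. Lemma \ref{circuit}(ii) with $u_\omega=u$, followed by the Cauchy--Schwarz inequality, gives $q\le p^C\sqrt q\,\|v-x_{j,l}\|$.

After normalization we thus have $M=J|I|\ge K^2e^{-C\ell_K}$ nonnegative unit vectors with the following property. For any subset $S$ of them, some $T_S\in\cN_K$ has error $0$ on $S$ and error at least $\gamma=p^{-C}\ge e^{-C\sqrt{\log K}}$ outside $S$.

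Let $\mathrm P$ be uniform on these $M$ points. Taking $S$ to be the whole set gives $R^*=0$. Taking $S$ to be the sample, when $n\le M/2$, gives $R_n(T_S)=0$ and $R(T_S)\ge\gamma/2$. This proves (ii).

For (i), let $S$ be the set of points observed more than $n/M$ times. Let $\xi$ be a centered binomial variable with parameters $n$ and $1/M$. Then
\[
\E\bigl(R(T_S)-R_n(T_S)\bigr)\ge\frac{\gamma M}{2n}\,\E|\xi| .
\]
The variance $s$ of $\xi$ is at least $n/(2M)$, and $\E\xi^4\le s+3s^2$. By H\"older's inequality,
\[
\E|\xi|\ge\frac{s}{\sqrt{1+3s}}\ge\frac14\min\Bigl\{\frac nM,\sqrt{\frac nM}\Bigr\}.
\]
The expected deviation is therefore at least $\frac\gamma8\min\{1,\sqrt{M/n}\}$, which proves (i). \qed

\end{document}
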